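\documentclass[prd,amsmath,amssymb]{revtex4}
\usepackage{slashed}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title{Sharp Limits on the Gravitational Distinction Between\\ Dirac and Majorana Neutrino Wave Packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far gravity can separate Dirac from Majorana neutrino wave packets, without a Born expansion or classical trajectories. Flavour oscillation amplitudes agree for the two types and have no term linear in the masses. The distinction is carried by the right-handed part of the packet, which is sterile in one case and an antineutrino in the other. An exact identity bounds the growth of this part in any stationary space-time. For a weak rotating source, the conversion probability is at most a constant times $(m/E)^2$ at all times. For every subextremal Kerr black hole, the largest conversion probability is of exact order $(m/E)^2\ln^2(ME)$ at high energy. For Schwarzschild we prove that the coefficient is $1/36$. The usual $(m/E)^2$ estimate therefore fails near black holes, but only by a logarithm, and the complete conversion allowed by geodesic spin precession does not occur.
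\end{abstract}

\maketitle

\section{Introduction}

Flavour oscillations show that neutrinos have mass \cite{osc}, but not whether they are their own antiparticles. In flat space-time, oscillations are blind to this question \cite{BHP}. More generally, the difference between a Dirac and a Majorana neutrino of mass $m$ and energy $E$ is suppressed by powers of $m/E$, a statement known as the practical confusion theorem \cite{Kayser}. Gravity acts on both chiralities and can act for a very long time, so one may ask whether it overcomes this suppression.

Singh, Mobed and Papini \cite{SMP} studied Gaussian wave packets in the Lense-Thirring metric. They reported that the oscillation length acquires corrections which differ for the two types, including one linear in the mass difference. Nieves and Pal \cite{NP} objected that the Majorana spinors used there do not solve the Dirac equation, and argued that any true difference carries a factor $m/E$. Menon and Thalapillil \cite{MT} then derived a confusion theorem for weak fields from the graviton vertex.

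The relevant physical effect is helicity reversal. It has been computed in the Born approximation \cite{Aldrovandi}, from semiclassical equations of motion \cite{ST}, and along geodesics \cite{Marck,DDL,Saadati}, most recently in the strong deflection limit \cite{Geng}. Schwarzschild partial waves were computed numerically in Ref.~\cite{DDL}, and Majorana fields have been solved in a sandwich wave \cite{Senikoglu}. For Kerr scattering, a reversal surviving the ultrarelativistic limit was reported \cite{Dv1}, while later work found helicity to be conserved in that limit \cite{Dv2}. These results leave the strong-field question open. At any fixed $m/E$, a geodesic aimed close enough to a light ring orbits long enough to reverse its helicity completely. To our knowledge, no bound valid for all wave packets and all times has been given.

In this paper we obtain such bounds and show that their order is optimal for black holes. Let $\cP_{\max}$, defined in Eq.~(\ref{Pmax}), be the largest probability for the propagation to change the chirality of a packet with energies in $[E,2E]$. For a weak rotating source we prove $\cP_{\max}\le C\,m^2/E^2$. For a Kerr black hole of mass $M$ and spin parameter $0\le a<M$, with prograde light ring at radius $r_0$, we prove
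\begin{equation}
\frac{M}{12\,r_0}-o(1)\ \le\ \frac{\cP_{\max}}{(m/E)^2\ln^2(ME)}\ \le\ C_{a/M}.
\label{mainKerr}
\end{equation}
For $a=0$ the two sides meet:
\begin{equation}
\cP_{\max}=[1+o(1)]\,\frac{m^2}{36E^2}\,\ln^2(ME).
\label{mainSchw}
\end{equation}
Here $\hbar=c=G_{\rm N}=1$, and $o(1)$ refers to the limit $ME\to\infty$, $(m/E)\ln(ME)\to0$ at fixed $a/M$.

Section~\ref{sec:formalism} isolates the quantity that separates the two types. Section~\ref{sec:packets} bounds it by a dwell time, which is evaluated in Sec.~\ref{sec:dwell}. Section~\ref{sec:ring} constructs packets that give the lower bound. Estimates for astrophysical sources follow in Sec.~\ref{sec:numbers}, and we conclude in Sec.~\ref{sec:conclusion}. The radial integrals are evaluated in the Appendix.

\section{Neutrinos in curved space-time}
\label{sec:formalism}

\subsection{Covariant Dirac Equation}

We take a globally hyperbolic space-time of signature $(+,-,-,-)$, sliced by Cauchy surfaces of constant $t$ with bounded lapse $N$. Neutrinos are minimally coupled test fields. In a tetrad whose time leg is normal to the slices, and with the usual density factor absorbed in the spinor,
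\begin{equation}
i\slashed\nabla-m=N^{-1}\beta\,(i\partial_t-H),\qquad H=H_0+mN\beta,\qquad [H_0,\gamma_5]=0 .
\label{Dirac}
\end{equation}
The propagator $\mathcal U_m(t)$ is unitary for the norm defined by the Dirac current. We write $P_{R,L}=(1\pm\gamma_5)/2$.

\subsection{Dirac and Majorana Neutrinos}

For either type, the field of mass $m_i$ is expanded in solutions $u_n$ of the same equation (\ref{Dirac}):
\begin{equation}
\Psi_i=\sum_n\left(a_nu_n+b_n^\dagger u_n^c\right).
\end{equation}
The Majorana condition is $b_n=a_n$, and it places no restriction on $u_n$ \cite{NP}. Consider a one-neutrino state with mass components $\psi_i$, built from modes that are empty in the reference state $|0\rangle$. The weak interaction couples to $\nu_l=\sum_iU_{li}P_L\Psi_i$ and to its conjugate, whose matrix elements are
\begin{equation}
\langle0|\nu_l|\psi\rangle=\sum_iU_{li}P_L\psi_i\quad\text{(both types)},\qquad
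\langle0|\nu_l^c|\psi\rangle=
\begin{cases}0&\text{(Dirac)},\\ \sum_iU_{li}^*P_R\psi_i&\text{(Majorana)}.\end{cases}
\end{equation}
The whole difference lies in $P_R\psi_i$. Summed over flavours, its weight is
\begin{equation}
\cP(t)=\sum_i\|P_R\psi_i(t)\|^2 .
\end{equation}
This is the part of the packet that interacts as an antineutrino in the Majorana case and is sterile in the Dirac case. The masses contribute separately, so it suffices to treat one mass $m>0$.

\subsection{Flavour Oscillations}

The lepton-number conserving amplitude between source and detector profiles $\eta_s,\eta_d$ is, for both types,
\begin{equation}
A_{l\to l'}=\sum_iU_{l'i}U_{li}^*\,\langle\eta_d,\,P_L\,\mathcal U_{m_i}(t)\,P_L\,\eta_s\rangle .
\label{osc}
\end{equation}
The Dyson series in $mN\beta$ converges in norm, and each insertion reverses chirality. Only even orders survive in (\ref{osc}), so it is an entire function of the $m_i^2$. In a stationary space-time one may also insert a smooth energy window $g(H)$. This is a superposition of propagators with rapidly decreasing weight, so the amplitude stays smooth and even in each $m_i$.

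Gravity therefore produces neither a type-dependent oscillation length nor a correction linear in the masses. In the notation of Ref.~\cite{SMP}, $F_1=0$ and $F_2^{\rm Dirac}=F_2^{\rm Maj.}$. This elementary observation extends Ref.~\cite{BHP} and agrees with Refs.~\cite{NP,LPPS}. The packets of Ref.~\cite{SMP} escape it because they attach one fixed two-spinor to every momentum, and so are not left-handed even at $m=0$. The real task is to control $\cP(t)$.

\section{Neutrino wave packets and spin-gravity interactions}
\label{sec:packets}

\subsection{Exact Spin-Gravity Identity}

From now on $\xi=\partial_t$ is a Killing vector, which need not be timelike everywhere. Define
\begin{equation}
\cF=\gamma^\mu\gamma^\nu\nabla_\mu\xi_\nu,\qquad \cE=i\left(\xi^\mu\nabla_\mu+\tfrac14\cF\right).
\end{equation}
The operator $\cE$ is $i$ times the spinor Lie derivative. It commutes with $\slashed\nabla$ \cite{CM} and equals $H$ on solutions. The Clifford relations give
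\begin{equation}
\{i\slashed\nabla,\slashed\xi\}=i\cF+2i\xi^\mu\nabla_\mu=2\cE+\tfrac i2\cF .
\end{equation}
If $i\slashed\nabla\varphi=m\varphi$, then $(i\slashed\nabla+m)(\cE-m\slashed\xi)\varphi=-\frac i2m\cF\varphi$. Anticommuting with $\gamma_5$, we obtain
\begin{equation}
(i\slashed\nabla-m)\left(P_R\,\cE-\tfrac12m\gamma_5\slashed\xi\right)\varphi=\tfrac i4\,m\,\gamma_5\cF\varphi .
\label{identity}
\end{equation}
In flat space-time $\gamma_5(\cE-m\slashed\xi)$ is spin dotted into momentum. Thus (\ref{identity}) is an exact, covariant form of the semiclassical helicity equation of Ref.~\cite{ST}.

Let $\cQ(t)=[P_R,e^{-iHt}]$ and $G=\frac14N\beta\gamma_5\cF$. For $\psi=H\varphi$, Eqs.~(\ref{Dirac}) and (\ref{identity}) and Duhamel's formula give
\begin{equation}
\cQ(t)\psi=\frac m2\left[\gamma_5\slashed\xi,\,e^{-iHt}\right]\varphi
+m\int_0^te^{-iH(t-t')}\,G\,e^{-iHt'}\varphi\,dt' .
\label{Duhamel}
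\end{equation}
This holds first for smooth compactly supported $\varphi$, and then on the domain of $H$ by continuity. We write $|\cdot|$ for the pointwise matrix norm, and assume that $\Xi=\sup|\slashed\xi|\ge\sup N$ and $\sup|G|$ are finite. In a static metric, $|\slashed\xi|=N$ and $|G|=\frac12N|\nabla N|$.

Clearly $|\sqrt{\cP(t)}-\sqrt{\cP(0)}|\le\|\cQ(t)\psi\|$. For every normalized packet with energies above $E$, Eq.~(\ref{Duhamel}) gives
\begin{equation}
\|\cQ(t)\psi\|\le\frac mE\left(\Xi+|t|\sup|G|\right).
\label{finite}
\end{equation}

\subsection{Reduction to a Dwell Time}

To remove the growth with $t$, we define
\begin{align}
\cP_{\max}&=\sup\left\{\|\cQ(t)\psi\|^2:\ t\in\mathbb R,\ \|\psi\|=1,\ \text{energies in }[E,2E]\right\},
\label{Pmax}\\
\tau&=\sup\left\{\int_{-\infty}^\infty\langle\psi(t),|G|\,\psi(t)\rangle\,dt:\ \|\psi\|=1,\ \text{energies in }[\tfrac12E,\tfrac52E]\right\}.
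\end{align}
The dimensionless number $\tau$ is the time a packet can spend in the field, weighted by the field strength. Its use below follows Kato's method of smooth operators \cite{Kato}.

Let $\Pi_1$ and $\Pi_2$ be the spectral projectors of $H$ on the smaller and larger intervals. Pair (\ref{Duhamel}) with a unit vector in the range of $\Pi_2$. The Cauchy-Schwarz inequality in space and time bounds the integral by $\tau\|\varphi\|$. Hence $\|\Pi_2\cQ\Pi_1\|\le(m/E)(\Xi+\tau)$.

For the remainder, put $B=(1-\Pi_2)P_R\Pi_1$ and $\tilde H=H-\frac32E$. On the range of $1-\Pi_2$ we have $|\tilde H|\ge E$, and on that of $\Pi_1$ we have $|\tilde H|\le E/2$. Also $\|\tilde HB-B\tilde H\|\le\|[H,P_R]\|\le m\Xi$. It follows that $E\|B\|\le m\Xi+\frac12E\|B\|$, so $\|(1-\Pi_2)\cQ\Pi_1\|\le2\|B\|\le4m\Xi/E$. Altogether,
\begin{equation}
\cP_{\max}\le\frac{m^2}{E^2}\,(5\Xi+\tau)^2 .
\label{master}
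\end{equation}
Broader packets are covered by splitting them into the windows $[2^nE,2^{n+1}E]$ and summing over $n$. Any part outside these windows contributes at most its norm.

\section{Evaluation of the dwell time}
\label{sec:dwell}

\subsection{Lense-Thirring Space-Time}

We use the radius $R$ of the source as the unit of length, and write $\jx=(1+|x|^2)^{1/2}$. Consider any smooth stationary metric on $\mathbb R\times\mathbb R^3$ with
\begin{equation}
|\partial^n(g_{\mu\nu}-\eta_{\mu\nu})|\le\epsilon\,\jx^{-1-n},\qquad n\le2 .
\label{weak}
\end{equation}
This includes the Lense-Thirring metric with a regular interior, for which $\epsilon$ is of order $M/R$. Then $|G|\le C\epsilon\jx^{-2}$, where $C$ denotes numerical constants. With $p_j=-i\partial_j$ and $p_0=1+m$, squaring the Hamiltonian gives
\begin{equation}
H^2=\sum_{j=1}^3p_j^2+m^2+\sum_{j,k=0}^3p_jV^{jk}p_k,\qquad |V^{jk}|+\jx|\nabla V^{jk}|\le C\epsilon\jx^{-1}.
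\end{equation}

We apply Morawetz's multiplier method \cite{Morawetz}, with $\cX=\frac12\sum_{j=1}^3\{X^j,p_j\}$ and $X=x/(1+\jx)$. The matrix $\partial_jX^k$ is at least $\frac12\jx^{-2}$. The free part of $i[H^2,\cX]$ is $2p_j(\partial_jX^k)p_k-\frac12\nabla^2\,{\rm div}X$, summed over spatial indices. Every term containing $V$ carries a factor $\epsilon\jx^{-2}$. Therefore
\begin{equation}
\frac d{dt}{\rm Re}\langle H\psi,\cX\psi\rangle=\tfrac12\langle\psi,i[H^2,\cX]\psi\rangle
\ge\left(\tfrac12-C\epsilon\right)\|\jx^{-1}\nabla\psi\|^2-Cp_0^2\|\jx^{-1}\psi\|^2 .
\label{Mor}
\end{equation}
Take $\epsilon$ small, $E\ge p_0$, and a normalized packet with energies in $[E/2,5E/2]$. Ellipticity gives $|\langle H\psi,\cX\psi\rangle|\le CE^2$, and pointwise $|H\psi|\le C(|\nabla\psi|+p_0|\psi|)$.

Let $\zeta(t)=\zeta_0(t/T)$, where $\zeta_0$ is a real Schwartz function with $\zeta_0(0)=1$ and compactly supported Fourier transform. Multiplying (\ref{Mor}) by $\zeta^2$ and integrating gives
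\begin{equation}
\int\zeta^2\|\jx^{-1}H\psi\|^2dt\le CE^2+Cp_0^2\int\zeta^2\|\jx^{-1}\psi\|^2dt .
\end{equation}
For large $T$, all frequencies of $\zeta\psi$ exceed $E/4$. By Plancherel's theorem, the left side is at least $(E^2/32)\int\zeta^2\|\jx^{-1}\psi\|^2dt-O(1/T)$. If $E/p_0$ is large enough, this absorbs the last term. Letting $T\to\infty$ yields $\tau\le C\epsilon$.

We conclude that there are numerical constants $\epsilon_0$ and $C$ such that
\begin{equation}
\cP_{\max}\le C\,\frac{m^2}{E^2}\qquad\text{for }\ \epsilon\le\epsilon_0,\quad E\ge C\,(m+1/R).
\label{mainLT}
\end{equation}
This holds to all orders in the field and for all times.

\subsection{Kerr Space-Time}

We now set $M=1$ and fix $0\le a<1$. Constants may depend on $a$, and $f\asymp g$ means $C^{-1}g\le f\le Cg$. We assume that $m/E$ and $1/E$ are smaller than a suitable constant. Let $\Delta=r^2-2r+a^2$, with larger root $r_+$, and let $ds=dr/\sqrt\Delta$ with $s=0$ at $r_+$. A prime denotes $d/ds$.

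We use the following known facts \cite{Chandra,FKSY,scatt}. After a fixed rescaling, the modes of energy $E$ and half-integer azimuthal number $k$ are
$e^{-iEt+ik\phi}(X_1S_1,X_2S_2,X_2S_1,X_1S_2)$, where
\begin{align}
X'&=\begin{pmatrix}iK/\sqrt\Delta&\lambda+imr\\ \lambda-imr&-iK/\sqrt\Delta\end{pmatrix}X,
&K&=(r^2+a^2)E-ak,\label{radial}\\
\cA S&\equiv\left(-i\sigma_2\partial_\theta-w\,\sigma_1+am\cos\theta\,\sigma_3\right)S=\lambda S,
&w&=\frac k{\sin\theta}-aE\sin\theta .\label{angular}
\end{align}
The operator $\cA$ is self-adjoint on $L^2(d\theta)$, and these modes are complete. The probability density is between $\frac12$ and $\frac32$ times the squared modulus of the rescaled spinor, with radial measure $dr_*=(r^2+a^2)\,dr/\Delta$. For $a=0$ the two are equal. At energies above $m$, the squared norm of a packet is the total flux entering from infinity and from the horizon.

At $a=0$ the eigenvalues obey $|\lambda|\ge|k|+\frac12$. The $a$-dependent part of $\cA$ has norm at most $aE$, so in general
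\begin{equation}
|k|\le|\lambda|+aE,\qquad K\ge Er^2-a|\lambda| .
\label{klambda}
\end{equation}

Following Chandrasekhar \cite{Chandra}, write $\lambda+imr=\mu e^{i\vartheta}$ with $0<\vartheta<\pi$, and put $X=e^{i\vartheta\sigma_3/2}Y$. Then
\begin{equation}
Y'=(i\omega\sigma_3+\mu\sigma_1)Y,\qquad
\omega=\frac K{\sqrt\Delta}-\frac\varsigma2\,q,\qquad q=\frac{m|\lambda|\sqrt\Delta}{\mu^2},\qquad\varsigma={\rm sgn}\,\lambda .
\label{Y}
\end{equation}
It is useful to allow any $\varsigma\in[-1,1]$. We define
\begin{equation}
\rho=Y^\dagger Y,\qquad z=\frac\omega\mu,\qquad h=\frac1{|\lambda|},\qquad \delta=1-\inf_sz,\qquad \ell=\ln\frac1{h+|\delta|}.
\end{equation}
The value $\delta=0$ corresponds to a classically trapped orbit. Let $I_H$ and $I_\infty$ be the sums of the ingoing and outgoing fluxes at the two ends. The total entering flux is $\cN=\frac12(I_H+I_\infty)$.

The Appendix proves the following, uniformly in all mode parameters. If $|\delta|>\frac12$, then
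\begin{equation}
\int_0^\infty\rho\,\frac{ds}r\le C\cN .
\label{easy}
\end{equation}
If $|\delta|\le\frac12$, then $|\lambda|\asymp E$ and $z$ has a nondegenerate minimum at a point $s_0$. Moreover,
\begin{equation}
\int_0^\infty u\rho\,ds=(I_H+I_\infty)\,\frac{u(s_0)\,\ell}{2\sqrt{z''(s_0)}}+I_\infty\int_0^\infty u\,ds+O(u_0\,\cN).
\label{key}
\end{equation}
Here the weight $u$ is $1/r$ or $1/(h\omega)$, with $u_0=1$, or it is $q$, with $u_0=m/E$. Finally, if $h\le\delta\le\frac12$, the conserved flux $J=Y^\dagger\sigma_3Y$ satisfies
\begin{equation}
|J|\le C\cN\,h/\delta .
\label{tunnel}
\end{equation}

In Carter's frame the components of $\nabla_\mu\xi_\nu$ are at most $1/r^2$. The frame normal to the slices differs from it by a boost of speed at most $\frac12$, and $N\le C\sqrt\Delta/r$. Hence $|G|\,dr_*\le C\,ds/r$, and $\Xi$ is finite. By Plancherel's theorem in $t$ and the orthogonality of the angular modes, $\tau$ is at most $C$ times the supremum of $\cN^{-1}\int\rho\,ds/r$ over the modes in the energy window. Since $\ell\le\ln E+C$, we find
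\begin{equation}
\tau\le C\ln E .
\end{equation}
With (\ref{master}), this proves the upper bound in (\ref{mainKerr}).

For $a=0$ we have $|G|\,dr_*=ds/(2r)$ exactly. The function $hEr^2/\sqrt\Delta$ has its minimum at $r=3$, where its second $s$-derivative equals its value. Thus $r(s_0)=3$ and $z''(s_0)=1$, up to errors $O(|\delta|+h+m^2/E^2)$. As $(|\delta|+h)\ell$ is bounded, (\ref{key}) gives
\begin{equation}
\tau\le\left(\frac16+C\,\frac{m^2}{E^2}\right)\ln E+C .
\end{equation}
This proves the upper bound in (\ref{mainSchw}).

\section{Helicity reversal at the light ring}
\label{sec:ring}

\subsection{Reflection Coefficient}

Let $Y^{\rm out}$ be the solution of (\ref{Y}) that is outgoing at infinity with unit flux. Its asymptotic form can be fixed independently of $\lambda$ and $\varsigma$. The map $Y\mapsto\tilde Y=\sigma_1\bar Y$ preserves (\ref{Y}) and gives the ingoing solution $Y^{\rm in}$. The reflection coefficient is defined by requiring $Y=Y^{\rm in}+\cR\,Y^{\rm out}$ to be ingoing at the horizon. Since $\vartheta\to\pi/2$ for both signs of $\lambda$, an incoming angular profile $S$ is scattered into $\cR(\cA)S$.

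The matrix $\sigma_3$ acting on $S$ measures spin along the radial direction, and the radial motion reverses in the scattering. The operator that reverses helicity is therefore
\begin{equation}
\mathcal T=\tfrac12\left[\cR(\cA)+\sigma_3\cR(\cA)\sigma_3\right].
\end{equation}

Let a dot denote differentiation with respect to $\varsigma$ or $|\lambda|$. Equation (\ref{Y}) gives a total derivative for $\tilde Y^\dagger\sigma_3\dot Y$, which vanishes at the horizon and tends to $\dot\cR$ at infinity. Hence
\begin{equation}
\dot\cR=i\int_0^\infty\tilde Y^\dagger(\dot\omega+\dot\mu\,\sigma_2)Y\,ds .
\label{HF}
\end{equation}
Equation (\ref{key}) is an estimate between Hermitian forms on the space of solutions, so it can be polarized. For the pair $(\tilde Y,Y)$, both of which have $\cN=1$, the polarized fluxes are $I_\infty=2\cR$ and $I_H=0$. Using $\int q\,ds=\pi/2+O(m/E)$, we get
\begin{equation}
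\frac{\partial\cR}{\partial\varsigma}=-i\cR\left[\frac\pi2+\frac{q(s_0)\,\ell}{2\sqrt{z''(s_0)}}\right]+O(m/E).
\label{dsigma}
\end{equation}

For the $|\lambda|$-derivative we have $\dot\mu=|\lambda|/\mu$ and $|\dot\omega|\le hq$. Equation (\ref{Y}) implies
\begin{equation}
\tilde Y^\dagger\sigma_2Y=-\frac\mu\omega\,\tilde Y^\dagger Y+\frac1{2\omega}\,(\tilde Y^\dagger\sigma_1Y)' .
\end{equation}
We integrate the last term by parts in (\ref{HF}), using $|(\dot\mu/\omega)'|\le Ch/r$. This term and the $\dot\omega$ term are both $O(h\ln E)$ by (\ref{key}). The remaining term has the weight $1/(h\omega)$, so
\begin{equation}
\frac{\partial\cR}{\partial|\lambda|}=-i\cR\,\frac{\ell}{h\omega(s_0)\sqrt{z''(s_0)}}+O(1).
\label{dlambda}
\end{equation}

\subsection{Equatorial Modes}

Choose $k$ so that $w_0=k-aE\asymp E$. Squaring (\ref{angular}) gives
\begin{equation}
\cA^2=-\partial_\theta^2+w^2+a^2m^2\cos^2\theta+(\partial_\theta w)\,\sigma_3-am\sin\theta\,\sigma_1
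\ \ge\ -\partial_\theta^2+w_0^2+\tfrac12w_0^2\cot^2\theta-CE .
\end{equation}
A trial function of width $E^{-1/2}$ about the equator shows that the lowest eigenvalue of $\cA^2$ is at most $w_0^2+CE$. So $\cA$ has a normalized eigenvector $S$ with
\begin{equation}
|\lambda|=w_0+O(1),\qquad \|\partial_\theta S\|+E\,\|\cot\theta\,S\|=O(E^{1/2}).
\end{equation}
Equation (\ref{angular}) then gives $\sigma_1S=-({\rm sgn}\,\lambda)S+O(E^{-1/2})$. In particular, each component of $S$ has squared norm $\frac12+o(1)$.

Define $\hat S=\sigma_3S-(am/\lambda)\cos\theta\,S$. From $\{\cA,\sigma_3\}=2am\cos\theta$ and $[\cA,\cos\theta]=\sigma_3\sigma_1\sin\theta$, we obtain
\begin{equation}
(\cA+\lambda)\hat S=-\frac{am}\lambda\sin\theta\,\sigma_3\sigma_1S=\frac{am}{|\lambda|}\,\hat S+O(mE^{-3/2}).
\label{quasi}
\end{equation}
Thus $\hat S$ is an approximate eigenvector with eigenvalue $\hat\lambda=-\lambda+am/|\lambda|$.

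For $m=0$ and $|\lambda|=w_0$, the condition for a trapped orbit is
\begin{equation}
K^2-\lambda^2\Delta=E^2r(r-r_0)^2(r+2r_0).
\end{equation}
Comparing coefficients gives $r_0^{3/2}-3r_0^{1/2}+2a=0$, the equation of the prograde light ring. It also gives
\begin{equation}
|\lambda|=Er_0^{3/2},\qquad z''(s_0)=3/r_0,\qquad \sqrt{\Delta(r_0)}+a=\sqrt{r_0}.
\label{ringdata}
\end{equation}
Near this value of $w_0$, the parameter $\delta$ is a smooth function of $w_0$ with slope $\asymp h$, up to an error $O(h)$. We can therefore choose $k$ so that $\delta=[1+o(1)]\,h\ln E$. Then $\ell=[1+o(1)]\ln E$, and (\ref{ringdata}) holds up to factors $1+o(1)$. By (\ref{tunnel}), $|\cR|^2=1-|J|=1-o(1)$.

\subsection{Conversion Probability}

Equation (\ref{dlambda}) and the bound $|\cR|\le1$ give $|\cR(\lambda_1)-\cR(\hat\lambda)|\le C\ln E\,|\lambda_1-\hat\lambda|$ for all real $\lambda_1$. The spectral theorem and (\ref{quasi}) then imply
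\begin{equation}
\mathcal TS=fS+O(m/E),\qquad f=\tfrac12\left[\cR(\lambda)+\cR(\hat\lambda)\right].
\end{equation}
Since $\mathcal T$ commutes with $\sigma_3$, the same holds for each helicity component of $S$.

The numbers $\lambda$ and $\hat\lambda$ have opposite signs, and the positive one is larger in modulus by $amh$. We pass from the negative to the positive one by integrating (\ref{dsigma}) over $-1\le\varsigma\le1$, and then (\ref{dlambda}) over an interval of length $amh$. Up to an error $O(m/E)$, this multiplies $\cR$ by $e^{-i\pi-i\Theta}$, where
\begin{equation}
\Theta=[1+o(1)]\,mh\,\frac{\sqrt{\Delta(r_0)}+a}{\sqrt{z''(s_0)}}\,\ell
=[1+o(1)]\,\frac mE\,\frac{\ell}{\sqrt{3r_0}} .
\label{Theta}
\end{equation}
Consequently $|f|=|\cR|\,|\sin(\Theta/2)|+O(m/E)$.

Now form an incoming packet of negative helicity from these modes, with energies in $[E,E+1]$. In the far past $\cP\le m^2/2E^2$. In the far future, the reflected part of positive helicity gives $\cP\ge[1-o(1)]\,|f|^2$. Restoring $M$,
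\begin{equation}
\cP_{\max}\ge[1-o(1)]\,\frac M{12r_0}\,\frac{m^2}{E^2}\,\ln^2(ME).
\end{equation}
This completes the proof of (\ref{mainKerr}). For $a=0$ we have $r_0=3M$, and (\ref{mainSchw}) follows.

Geodesic motion gives an independent check of (\ref{Theta}). On a circular equatorial orbit, a gyroscope turns relative to the orbital frame at the rate $\sqrt{M/r_0^3}$ per unit proper time \cite{RP}. A near-critical geodesic stays near the ring for a proper time $(m/E)\,r_0\ln(1/\delta)/\sqrt3$. The product is (\ref{Theta}) with $\ln(1/\delta)$ in place of $\ell$. The geodesic angle diverges as $\delta\to0$, whereas the wave result saturates at $\delta\sim h$. This is the same logarithm that governs local energy estimates for scalar waves at an unstable trapped set \cite{log}.

\section{Numerical estimates}
\label{sec:numbers}

\subsection{The Sun and SN1987A}

For the Sun, $M=1.48\times10^5$ cm and $R=6.95\times10^{10}$ cm, and the flight time is $t=215R$. Allowing the interior field to reach ten times its surface value, we have $t\sup|G|\le5Mt/R^2\simeq2.3\times10^{-3}$. Equation (\ref{finite}) then bounds the change in $\sqrt\cP$ by $1.003\,m/E$, for any packet with energies above $E$. Flat space-time already gives $m/E$.

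For SN1987A, Sec.~\ref{sec:formalism} excludes the corrections to the oscillation length proposed in Ref.~\cite{SMP}, whatever the field strength. The bound (\ref{mainLT}) does not depend on the distance travelled. However, we have not computed $\epsilon_0$, so we do not claim that it covers a star with $M/R\simeq0.2$.

\subsection{Black Holes}

In physical units, $ME\simeq7.5\times10^{15}\,(M/M_\odot)(E/{\rm MeV})$. At $E=1$ MeV, the leading factor $\ln^2(ME)/36$ is about $37$ for $M=M_\odot$ and $97$ for $M=6.5\times10^9M_\odot$. For $m=0.1$ eV, the leading term of (\ref{mainSchw}) is then $4\times10^{-13}$ and $1\times10^{-12}$, respectively. Rotation raises the coefficient in the lower bound from $1/36$ towards $1/12$. These figures apply to packets tuned to the light ring, and a broad beam converts less.

\section{Conclusion}
\label{sec:conclusion}

Gravity does not separate Dirac from Majorana neutrinos through the oscillation length. It does so through the right-handed part of the packet, whose growth is fixed by the identity (\ref{identity}). For weak rotating sources, the confusion theorem holds to all orders in the field and for all times. Near any subextremal Kerr black hole it fails by a factor of exact order $\ln^2(ME)$. The effect remains far too small to observe at MeV energies.

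The leading constant has been determined only for $a=0$. For $a\ne0$, non-equatorial modes may exceed our lower bound, and $C_{a/M}$ is not controlled as $a\to M$. Matter effects and magnetic moments have been left out. Objects with stable light rings would be a natural next case, since the dwell time there can be much longer.

\appendix
\section{Evaluation of radial integrals}

We prove (\ref{easy})--(\ref{tunnel}). Let $b=-Y^\dagger\sigma_2Y$, $c=Y^\dagger\sigma_1Y$ and $W=z\rho-b$. Then $\rho^2=b^2+c^2+J^2$, and (\ref{Y}) gives
\begin{equation}
\rho'=2\mu c,\qquad b'=2\mu zc,\qquad c'=2\mu(\rho-zb),\qquad W'=z'\rho .
\label{Bloch}
\end{equation}
We use one simple fact repeatedly. If the square of a continuous function is rational in $r$, of bounded degree, then the function has a bounded number of monotonic pieces. Its total variation is therefore at most $C$ times its supremum modulus.

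\subsection{End Zones}

Consider an interval with $|z|\ge2$ that reaches the horizon or infinity. There $\rho-b/z$ lies between $\rho/2$ and $3\rho/2$, and its derivative is $-(1/z)'b$. Since $1/z$ has bounded variation, Gr\"onwall's inequality gives
\begin{equation}
\rho\le C\cN .
\label{end}
\end{equation}
These zones contribute at most $C\cN$ to $\int\rho\,ds/r$. If $|\lambda|\le E/16$, then (\ref{klambda}) and $q\le\frac12$ give $z\ge2$ everywhere, and (\ref{easy}) follows.

Otherwise, $\nu=hE$ and $\kappa=hK(r_+)$ are bounded. We ignore $\kappa=0$, which occurs at one energy for each $k$. For $\nu r\ge8$, Eq.~(\ref{klambda}) gives $z\ge(\nu r-2)/(1+\nu rm/E)\ge3$. For $\nu r\le8$,
\begin{equation}
z=z_0\left[1+O(m^2/E^2)\right]+O(hm/E),\qquad z_0=\frac{\nu(r^2-r_+^2)+\kappa}{\sqrt\Delta},
\label{z0}
\end{equation}
and the $s$-derivatives of the error terms obey the same bounds. Direct differentiation gives
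\begin{equation}
z_0'=\frac{r-1}\Delta\,(\nu\Gamma-\kappa),\qquad\Gamma=\frac{2r\Delta}{r-1}-r^2+r_+^2 .
\end{equation}
Here $\Gamma(r_+)=0$ and $2(r-1)\le d\Gamma/dr\le2r$. Hence $\Gamma$ is increasing and $\Gamma\asymp r^2-r_+^2\asymp\Delta$. We distinguish two cases, using a small constant $\kappa_0>0$.

\subsection{Modes with $\nu\kappa\le\kappa_0$}

If $\kappa<0$, the two terms of $z_0'$ have the same sign. If $0<\nu\kappa\le\kappa_0$, one term of $z_0$ dominates wherever $z_0\ge\frac18$, and the corresponding term dominates $z_0'$. In both cases $\delta>\frac12$, and the set $\frac14\le|z|\le2$ consists of two layers. The inner one has $\sqrt\Delta\asymp|\kappa|$, and the outer one has $\sqrt\Delta\asymp1/\nu$. On each layer $z$ is monotonic and $|z'|\asymp\gamma$, where $\gamma=1/|\kappa|$ and $\gamma=1$, respectively. Also $\mu\asymp1/h$ wherever $|z|\le2$.

On $1\le|z|\le2$, the quantity $({\rm sgn}\,z)W$ is nonnegative and increases with $|z|$. At $|z|=2$ it is at most $C\cN$, by (\ref{end}). So on each layer
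\begin{equation}
\gamma\int_{1\le|z|\le2}\rho\,ds\le C\cN,\qquad |W|\le C\cN\ \text{ at }|z|=1 .
\label{layer}
\end{equation}

Next let $g(z)$ be a cutoff equal to $1$ for $|z|\le1$ and to $0$ for $|z|\ge2$. Integrate $(gc)'$, using $\rho-zb\ge(1-|z|)\rho$ and (\ref{layer}). This gives
\begin{equation}
\int_{|z|\le1}\mu\,(1-|z|)\,\rho\,ds\le C\int_{1\le|z|\le2}(|z'|+\mu)\,\rho\,ds\le C\cN/h .
\end{equation}
Hence $\int_{|z|\le1/2}\rho\,ds\le C\cN$.

Finally let $g$ rise from $0$ at $|z|=\frac14$ to $1$ at $|z|=\frac12$. Integrate $(gW)'$ over the part of each layer with $|z|\le1$, where $|W|\le2\rho$. We find
\begin{equation}
\gamma\int_{1/2\le|z|\le1}\rho\,ds\le C\cN+C\gamma\int_{1/4\le|z|\le1/2}\rho\,ds .
\end{equation}
Since $\gamma\ge C^{-1}$, these three estimates prove (\ref{easy}).

\subsection{Modes with $\nu\kappa>\kappa_0$}

Now $\nu\asymp\kappa\asymp1$, so $h\asymp1/E$ and $z\ge C^{-1}$. If $\inf z\ge2$, then (\ref{end}) applies everywhere. Otherwise $z$ has a single minimum at $s_0$ within the interval $z\le2$. On that interval $z'/(s-s_0)\asymp1$, and the derivatives of $z$ are uniformly bounded. Put
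\begin{equation}
v=z-1,\qquad v_*=\min\{1,\,L(h+|\delta|)\},
\end{equation}
where $L$ is a large constant. We call the interval $v\le v_*$ the core.

{\em Outside the core.} Define
\begin{equation}
I=\frac W{\sqrt{z^2-1}},\qquad \eta=\frac{z'}{2\mu(z^2-1)^{3/2}} .
\end{equation}
The identity $W^2-(\rho-zb)^2=(z^2-1)(c^2+J^2)$ shows that $|c|\le I$. At the two ends $I$ tends to $I_H$ and $I_\infty$. From (\ref{Bloch}),
\begin{equation}
(I+\eta c)'=\eta'c,\qquad \rho=\frac{zI}{\sqrt{z^2-1}}-\frac{c'}{2\mu(z^2-1)} .
\label{WKB}
\end{equation}

For $v_*\le v\le1$ we have $|z'|\le C\sqrt v$, so $|\eta|\le Ch/v$. For $z\ge2$ we have $\omega\asymp r^2/(h\sqrt\Delta)$ and $|(1/z)'|\le C/r$, so $|\eta|\le C|(1/z)'|/\omega\le Ch/r^2$. Thus $\eta$ is small when $L$ and $E$ are large, and it vanishes at both ends. Its square is rational, so the first equation in (\ref{WKB}) gives
\begin{equation}
|I-I_{\rm end}|\le C\cN\times\begin{cases}h/v,&v_*\le v\le1,\\ h/r^2,&z\ge2,\end{cases}
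\label{Iend}
\end{equation}
where $I_{\rm end}$ is $I_H$ or $I_\infty$ according to the side. Since $W\ge v\rho$, at the edges of the core
\begin{equation}
|c|\le C\cN,\qquad 0\le W\le C\sqrt{v_*}\,\cN,\qquad \rho\le C\cN/\sqrt{v_*} .
\label{edges}
\end{equation}

{\em Inside the core.} Let $dy=2h\mu\,ds$, with $y=0$ at $s_0$. Then $|y|\le C\sqrt{v_*}$ and $v+\delta\asymp y\,z_y\asymp y^2$. Put $D=\rho-b\ge0$, so that $c^2\le2D\rho$. Equations (\ref{Bloch}) become $h\rho_y=c$ and $hc_y=zD-v\rho$, and they imply
\begin{equation}
(yW+hc)_y=(1+z)D+y\,z_y\,\rho .
\end{equation}
Integrating over the core and using (\ref{edges}),
\begin{equation}
\int(D+y^2\rho)\,dy\le Cv_*\cN .
\label{dilation}
\end{equation}
With brackets denoting boundary terms, the equations for $c$ and $\rho$ also give
\begin{equation}
\delta\int\rho\,dy=\int\left\{(v+\delta)\rho-zD\right\}dy+h[c],\qquad
h\int\rho\,dy=h[y\rho]-\int yc\,dy .
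\end{equation}
Since $|yc|\le D+y^2\rho$, both right sides are $O(v_*\cN)$. As $v_*\le L(h+|\delta|)$, we conclude that
\begin{equation}
\int_{\rm core}\rho\,dy\le C\cN .
\label{core}
\end{equation}

{\em Assembly.} Each of the three weights satisfies $u\le Cu_0r$ and has a rational square. Each also satisfies $|u'|\le Cu_0$ where $z\le2$, and $\int_{z\ge2}uz^{-2}ds\le Cu_0$. By (\ref{core}), the core contributes $O(u_0\cN)$ to $\int u\rho\,ds$.

Outside the core we insert the second equation in (\ref{WKB}). After integration by parts, the $c'$ term is at most $C\cN\sup\{u/[\mu(z^2-1)]\}\le Cu_0\cN$. By (\ref{Iend}), replacing $I$ by $I_{\rm end}$ costs at most
\begin{equation}
Cu_0\,\cN\,h\left(\int_{v_*\le v\le1}v^{-3/2}\,ds+\int\frac{ds}r\right)\le Cu_0\,\cN .
\end{equation}

It remains to integrate $uz/\sqrt{z^2-1}$. For $v_*\le v\le1$, with $x=s-s_0$,
\begin{equation}
z^2-1=z''(s_0)\,x^2\left[1+O(|x|)+O(|\delta|/x^2)\right].
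\end{equation}
This range begins at $|x|\asymp\sqrt{v_*}$, so each side contributes $u(s_0)\,\ell/(2\sqrt{z''(s_0)})+O(u_0)$. The inner end zone adds $O(u_0)$, and the outer one adds $\int_0^\infty u\,ds+O(u_0)$. This proves (\ref{key}). When $|\delta|>\frac12$ the logarithm $\ell$ is bounded, which completes the proof of (\ref{easy}).

{\em Transmission.} Let $h\le\delta\le\frac12$. Where $z<1$,
\begin{equation}
hc_y=\rho-zb\ge\sqrt{(1-z^2)(\rho^2-b^2)}\ge\sqrt{1-z^2}\,|J| .
\end{equation}
Integrate this against a cutoff that equals $1$ on $v\le-\frac34\delta$, is supported in $v\le-\frac12\delta$, and has derivative $O(\delta^{-1/2})$. With (\ref{dilation}) and (\ref{core}),
\begin{equation}
\delta\,|J|\le Ch\,\delta^{-1/2}\left(\int D\,dy\int\rho\,dy\right)^{1/2}\le Ch\,\cN ,
\end{equation}
which is (\ref{tunnel}).

\end{document}
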